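\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Large deviations on Poisson chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithmic tails of finite sums of multiple Wiener-It\^o integrals beyond the Gaussian range, with exact constants and uniformly in the kernels, which may change sign. The rate function is given by an explicit variational problem over the intensity and the higher factorial cumulants of the point process. The main hypothesis is a bound on contraction norms. It cannot be omitted, but it holds automatically on all scales outside a bounded number of windows. The same result is true on Wiener chaos, where, outside these windows, it turns Lata{\l}a's two-sided tail and moment estimates into asymptotic equalities. Signed subgraph counts and quadratic functionals of Ornstein-Uhlenbeck-L\'evy processes serve as applications.
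\end{abstract}

\section{Introduction}

A standardised random variable in a fixed Wiener or Poisson chaos is nearly Gaussian once its fourth cumulant is small \cite{NP,DP}. Schulte and Th\"ale asked how far into the tails this remains true, first on the Wiener space \cite{ST16} and then for multiple integrals and U-statistics of Poisson processes \cite{ST}. They proved moderate deviation principles with rate function $z^2/2$ on an explicit range of scales; see also \cite{FK} for the Wiener case. An example in \cite{ST} shows that on the Poisson space this principle may fail just beyond that range. It remains to find out where the Gaussian behaviour of a given functional ends and what takes its place.

The known general answers involve unspecified constants in the exponent. Lata{\l}a \cite{Latala} estimated the moments and tails of Gaussian chaoses from both sides up to factors depending on the order, and Meller \cite{Meller} has recently extended this to variables with regularly growing moments. On the Poisson space, bounds are due to Adamczak and Kutek \cite{AK} and to Bonnet and Gusakova \cite{BG}. Exact constants have been found
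\begin{itemize}
\item[(i)] for one fixed Gaussian chaos as the level tends to infinity \cite{Borell,Ledoux},
\item[(ii)] for functions with a gradient of low complexity \cite{CD,Eldan18,Augeri},
\item[(iii)] for particular counts, such as edges of random geometric graphs \cite{CH} or arithmetic progressions \cite{HMS}.
\end{itemize}
In (i) and (ii) a deviation is produced by changing the mean of the underlying noise. For a general chaos this is false already in the Gaussian range, where a double integral deviates because of weak correlations between pairs of points.

The present paper gives a formula which accounts for both effects and for their interaction. Let $F=\sum_{k=1}^qI_k(f_k)$. We show that the logarithmic cost of the event $F\approx y$ is the infimum of
$$
\int\big((1+c_1)\log(1+c_1)-c_1\big)\,\dd\mu+\sum_{k=2}^q\frac{\|c_k\|_2^2}{2\,k!}
\quad\text{subject to}\quad
\sum_{k=1}^q\sum_{\pi\in\Pi_k}\Big\la f_k,\bigotimes_{B\in\pi}c_{|B|}\Big\ra=y,
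$$
where $c_k$ is a function of $k$ variables and $\Pi_k$ is the set of partitions of $\{1,\dots,k\}$. The statement is non-asymptotic and covers random vectors. Its error is controlled by the norms of \cite{AK} and by contraction norms of the type that appear in the fourth moment theorem. No positivity, locality or bound on the dimension is assumed. For instance, for \emph{every} centred Gaussian polynomial of degree $q$ we obtain the $L^s$-norm up to a factor $1\pm\eps$, for all large $s$ outside $q-1$ intervals whose lengths on the logarithmic scale depend only on $q$ and $\eps$.

Our proofs use cumulants, as do those in \cite{ST}, but they are the factorial cumulants of the point process conditioned on the rare event. We reveal a small random fraction of its points and prove that the conditional cumulants of all orders then lie close to a ball in $L^2$. An inequality of Cram\'er-Rao type bounds the entropy from below in terms of them. Revealing random coordinates in order to reduce correlations is a known device, see \cite{RT,JKR,Eldan20} and, for tail probabilities, \cite{KS}. There it serves to approximate by product measures, whereas here the remaining correlations contribute to the leading order. The entropy formulas we use go back to \cite{BDM,KL}. That chaos elements with small contractions behave like additional Gaussian coordinates is familiar, on the level of weak convergence, from \cite{DS}.

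Section \ref{sec:prelim} introduces the norms and the variational problem. The results are stated in Section \ref{sec:main} and applied to examples from \cite{ST} in Section \ref{sec:appl}. Sections \ref{sec:contr}, \ref{sec:proofs} and \ref{sec:proofappl} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiple Wiener-It\^o integrals}

Let $\eta$ be a Poisson process on a measurable space $\X$ with $\sigma$-finite intensity measure $\mu$. A \emph{kernel of order $k$} is a symmetric function $f\in L^2(\mu^k)$, and $I_k(f)$ is its Wiener-It\^o integral, so that $\E I_k(f)^2=k!\|f\|_2^2$. Kernels of order zero are constants. We write $D_x$ for the add-one cost operator and refer to \cite[Chapters 12 and 18]{LP} for background. Our object is
\begin{equation}\label{eq:F}
F=\sum_{k=1}^qI_k(f_k),
\end{equation}
where the $f_k$ take values in $\R^d$. Every vector of centred square-integrable Poisson U-statistics has this form.

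\subsection{Norms}

Fix $s\ge2$. An \emph{$L^2$-block} is a function $b$ of one or more variables with $\|b\|_2\le\sqrt s$. An \emph{$L^1$-block} is a square-integrable function $b$ of one variable with $\|b\|_1\le s$. Let $\cT_k$ consist of all products $T(x)=\prod_{B\in\pi}b_B(x_B)$ of blocks with $\pi\in\Pi_k$, and put $\cT_0:=\{\pm1\}$. If $f$ has order $k$ and $T$ has $j\le k$ variables, $\la f,T\ra$ denotes the kernel of order $k-j$ obtained by integrating $j$ variables of $f$ against $T$.

A kernel $g$ of order $k$ defines an operator $L^2(\mu^i)\to L^2(\mu^{k-i})$ for each $1\le i<k$. Let $\|g\|_{S_4}$ be the largest of the Schatten $4$-norms of these operators, with $\|g\|_{S_4}:=0$ if $k\le1$. Thus $\|g\|_{S_4}^2=\max_i\|g\otimes_ig\|_2$ is the contraction norm from the fourth moment theorem. For a real kernel $f$ of order $k$ we define
$$
N_s(f):=\sup_{T\in\cT_k}|\la f,T\ra|,\qquad
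K_s(f):=s^{3/4}\max_{0\le j\le k}\,\sup_{T\in\cT_j}\|\la f,T\ra\|_{S_4}.
$$
The maxima over all coordinates of $f_1,\dots,f_q$ are denoted by $N_s(F)$ and $K_s(F)$. Giving weight one to each $L^2$-block and weight two to each $L^1$-block, and collecting the products of total weight $m$, we can write
\begin{equation}\label{eq:Am}
N_s(F)=\max_{1\le m\le2q}A_m\,s^{m/2}
\end{equation}
with numbers $A_m$ that do not depend on $s$. The following estimate is \cite[Theorem 2.2]{AK} in this notation.

\begin{proposition}[Moment bound]\label{prop:AK}
Let the $\sigma$-field of $\X$ be countably generated and let $f$ be a kernel of order $k$. For a Poisson process with intensity measure $t\mu$, $0<t\le1$, and all $s\ge2$ one has $\|I_k(f)\|_{L^s}\le C_kN_s(f)$, where $C_k$ depends only on $k$.
\end{proposition}

\subsection{The variational problem}

Put $h(u):=u\log u-u+1$ and $H(u):=\int h(u)\,\dd\mu$. Let $c=(c_1,\dots,c_q)$ consist of a measurable function $c_1\ge-1$ and real kernels $c_k$ of order $k\ge2$. Its \emph{cost} and its \emph{value} are
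$$
\cH(c):=H(1+c_1)+\sum_{k=2}^q\frac{\|c_k\|_2^2}{2\,k!},\qquad
\widehat F(c):=\sum_{k=1}^q\sum_{\pi\in\Pi_k}\Big\la f_k,\bigotimes_{B\in\pi}c_{|B|}\Big\ra .
$$
We shall often use the elementary inequality
\begin{equation}\label{eq:h}
h(u)\ge\frac{3(u-1)^2}{2(u+2)},\qquad u\ge0.
\end{equation}
It shows that $c_1\in L^1+L^2$ if the cost is finite. In that case $\widehat F(c)$ is well defined by continuous extension, provided that $N_s(F)<\infty$. The rate function of $F$ is
$$
\cI_F(y):=\inf\{\cH(c):\widehat F(c)=y\},\qquad y\in\R^d.
$$
One should think of $1+c_1$ as an intensity and of $c_k$ as a factorial cumulant density. However, $c$ is not required to come from a point process.

\section{Main results}\label{sec:main}

\subsection{Large deviation estimates}

We write $B^r$ for the closed $r$-neighbourhood of $B\subset\R^d$.

\begin{theorem}[Large deviations on Poisson chaos]\label{thm:main}
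For all $q,d\in\mathbb N$ there is a constant $C_0$ with the following property. Let $F$ be as in \eqref{eq:F}, let $0<\eps\le1/2$ and $0<A<\infty$, and suppose that
\begin{equation}\label{eq:hyp}
s\ge\eps^{-C_0},\qquad N_s(F)\le A,\qquad K_s(F)\le\eps^{C_0}A.
\end{equation}
\begin{itemize}
\item[a)] For every Borel set $B\subset\R^d$,
$$
\PP(F\in B)\le\exp\Big(\eps s-\min\Big\{s,\inf_{y\in B^{\eps A}}\cI_F(y)\Big\}\Big).
$$
\item[b)] For every $c$ with $\cH(c)\le s$,
$$
\PP\big(|F-\widehat F(c)|\le\eps A\big)\ge\exp(-\cH(c)-\eps s).
$$
\end{itemize}
\end{theorem}

The polynomial dependence on $\eps$ is essential for applications. On the Poisson space $N_s(F)$ typically exceeds the deviations of probability $e^{-s}$ by a power of $\log s$, and the theorem absorbs this loss.

Now let the integrals in \eqref{eq:F} be taken with respect to an isonormal Gaussian process over $L^2(\mu)$. In this setting we admit only $L^2$-blocks in the definitions of $N_s$ and $K_s$, so that $m\le q$ in \eqref{eq:Am}. We also let $c_1$ range over $L^2(\mu)$ and replace $H(1+c_1)$ by $\|c_1\|_2^2/2$.

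\begin{theorem}[Large deviations on Wiener chaos]\label{thm:wiener}
With these conventions, Theorem \ref{thm:main} holds on the Wiener space.
\end{theorem}

\subsection{Tails and moments for arbitrary kernels}

The last condition in \eqref{eq:hyp} excludes only a few scales. Assume $N_s(F)<\infty$. For every $m\ge2$ with $A_{m-1}A_m>0$ put $s_m:=(A_{m-1}/A_m)^2$, and let
$$
\omega(s):=\min\Big\{s,\ \min_m\max\{s/s_m,\,s_m/s\}\Big\}.
$$

\begin{proposition}\label{prop:windows}
On both spaces, $K_s(F)\le\omega(s)^{-1/4}N_s(F)$ for all $s\ge2$.
\end{proposition}

Lata{\l}a's theorem \cite{Latala} states that on the Wiener space $\|I_k(f)\|_{L^s}$ and $N_s(f)$ agree up to factors depending on $k$. The next result replaces $N_s$ by a quantity for which these factors tend to one.

\begin{corollary}[Exact tails and moments]\label{cor:all}
Let $d=1$, $F\neq0$, $0<\eps\le1/2$ and $V(s):=\sup\{|\widehat F(c)|:\cH(c)\le s\}$. There is a constant $C$, depending only on $q$, such that the following holds.
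\begin{itemize}
\item[a)] On the Wiener space, $\omega(s)\ge\eps^{-C}$ implies
\begin{equation}\label{eq:quantile}
\PP\big(|F|>(1+\eps)V(s)\big)\le e^{-s}\le\PP\big(|F|\ge(1-\eps)V(s)\big)
\end{equation}
and
$$
1-\eps\le\frac{\|F\|_{L^s}}{\sup_c|\widehat F(c)|\,e^{-\cH(c)/s}}\le1+\eps .
$$
\item[b)] Let $F$ be a centred polynomial of degree at most $q$ in independent Poisson variables with means at least $\mu_0>0$. Then \eqref{eq:quantile} holds whenever $\omega(s)\ge(\eps^{-1}\log(e+s/\mu_0))^C$.
\end{itemize}
\end{corollary}

\begin{remark}\rm
The condition on $K_s$ cannot be dropped. For $F=\sum_{i=1}^s(Z_i^2-1)$ with independent standard Gaussian $Z_i$ we have $K_s(F)=N_s(F)=s$ and $\cI_F(s)=s/4$. Cram\'er's theorem gives $-\log\PP(F\ge s)\sim(1-\log2)s/2$ instead. Poisson variables with large means reproduce this example.

The products of different $c_k$ in $\widehat F$ cannot be dropped either. On the Wiener space let $F=I_1(g)I_2(f)$, where the factors are independent and standardised and $f$ has operator norm $o(s^{-1/2})$. At cost $s$ the term $\la g,c_1\ra\la f,c_2\ra$ reaches order $s$, while shifts alone and the terms linear in $c$ give only $o(s)$.
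\end{remark}

\begin{remark}\rm
In the Poisson case $N_s(F)<\infty$ forces the kernels to be bounded. Moreover, Theorem \ref{thm:main} gives no information if $N_s(F)$ exceeds the deviations of interest by too large a power of $s$. This happens in very sparse models whose deviations come from many isolated small clusters. We treat neither this regime nor the scales on which $K_s(F)$ is comparable to $N_s(F)$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Kernels of short range}

Let $q\ge2$ and let $F_n=\sum_{k=1}^qI_k(f_{n,k})$ be real Poisson functionals over spaces $(\X_n,\mu_n)$, with variances $\sigma_n^2$. We assume that for some constant $C_1$ and all $n$,
\begin{equation}\label{eq:short}
\int|f_{n,k}(x,y)|\,\mu_n^{k-j}(\dd y)\le C_1,\qquad x\in\X_n^j,\quad1\le j\le k\le q .
\end{equation}
We also assume that there is a compact interval $W$ with two properties. First, $\la f_{n,q},u^{\otimes q}\ra\in W$ for all $n$ and all $u\ge0$ with $\|u\|_1\le1$. Second, every interior point of $W$ is the limit of $\la f_{n,q},u_n^{\otimes q}\ra$ for a uniformly bounded sequence $(u_n)$ of such functions.

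\begin{corollary}\label{cor:short}
Let $s_n\to\infty$ and $b_n>0$ be such that the limits
$$
\beta:=\lim_{n\to\infty}\frac{\sigma_n\sqrt{s_n}}{b_n},\qquad
\gamma:=\lim_{n\to\infty}\frac1{b_n}\Big(\frac{s_n}{\log s_n}\Big)^q
$$
exist and are finite. Then $(F_n/b_n)$ satisfies a large deviation principle with speed $s_n$ and good rate function
$$
\mathcal J(y)=\inf\{z^2/2+m:\ z\in\R,\ m\ge0,\ y-\beta z\in\gamma m^qW\}.
$$
\end{corollary}

Take $s_n=a_n^2$ and $b_n=a_n\sigma_n$, and suppose $W\ne\{0\}$. The rate function is then Gaussian if and only if $a_n^{2q-1}=o(\sigma_n\log^qa_n)$. For the sums of Poisson-Charlier polynomials in \cite[Theorem 3.5]{ST} one has $W=[0,1]$, and we recover the threshold found there. For independent summands, rate functions of this shape go back to Nagaev \cite{Nagaev}.

\subsection{Signed subgraph counts in random geometric graphs}

Consider a real linear combination of induced and non-induced counts of connected graphs with at most $q$ vertices, as in \cite[Section 4.2]{ST}. The vertices form a homogeneous Poisson process of intensity $t_n\to\infty$ in a convex body, and the connection radius is chosen so that the mean degree of an interior vertex is constant.

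Rescale the radius to one. The chaos kernels are bounded and vanish on tuples of diameter larger than $q$, which gives \eqref{eq:short}. The top kernel is the restriction of a fixed translation-invariant kernel $f$ to a growing window. Hence Corollary \ref{cor:short} applies, with $W$ the closure of the set of values $\la f,u^{\otimes q}\ra$ over sub-probability densities $u$ on the whole space. If $f\neq0$, the Gaussian range ends exactly at $a_n\asymp(t_n\log^{2q}t_n)^{1/(4q-2)}$. Beyond it, the two endpoints of $W$ govern the two tails.

\subsection{Ornstein-Uhlenbeck-L\'evy processes}

Let $Q(T)=\int_0^TU_t^2\,\dd t$ be the quadratic functional in \cite[Section 4.3]{ST}, with decay rate $\varrho$ and L\'evy measure $\nu$. The assumptions made there imply $\int|u|\,\nu(\dd u)<\infty$ and that the $\nu$-essential supremum $M$ of $|u|$ is finite. The first chaos kernel of $Q(T)$ is bounded by $M^2$. The second is positive semi-definite and satisfies
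$$
|f_2((x,u),(x',u'))|\le|uu'|e^{-\varrho|x-x'|}.
$$
For fixed $x,x'>0$ it converges to $uu'e^{-\varrho|x-x'|}$ as $T\to\infty$. So Corollary \ref{cor:short} applies to $Q(T_n)-\E Q(T_n)$, $T_n\to\infty$, with $q=2$, $W=[0,M^2]$ and $\sigma_n^2\asymp T_n$. The Gaussian range ends at $a_n\asymp T_n^{1/6}(\log T_n)^{2/3}$, where the rate function is
$$
\mathcal J(y)=\min_{w\ge0}\Big\{\frac{(y-w)^2}2+\frac1M\sqrt{\frac w\gamma}\Big\}.
$$

\section{Proofs: Contraction estimates}\label{sec:contr}

We begin with some reductions for Theorem \ref{thm:main}. By homogeneity we take $A=s$. We drop the index $s$ from the norms and put $\delta:=\eps^{C_0}$, so that
$$
N(F)\le s,\qquad K(F)\le\delta s,\qquad1/s\le\delta .
$$
The letters $C$ and $\alpha$ stand for large and small positive constants. They, and the constants in $O(\cdot)$, depend on $q$ and $d$ but not on $C_0$, which is chosen last. It is enough to treat small $\eps$ and to prove the conclusions with $C\eps$ in place of $\eps$, since this only affects $C_0$.

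\emph{We may assume that $\X$ is finite and that each point has positive mass.} Indeed, given finitely many disjoint sets of finite positive measure, let $P$ average a function over each of them and set it to zero elsewhere. This self-adjoint projection contracts $L^1$ and $L^2$. Replacing $f_k$ by $P^{\otimes k}f_k$ therefore gives a functional $F'$ of finitely many Poisson variables which satisfies \eqref{eq:hyp} and $\cI_{F'}\ge\cI_F$. By Jensen's inequality, projecting $c$ to $c'$ does not increase the cost. Along a suitable sequence of projections, $F'\to F$ in $L^2$ and $\widehat{F'}(c')\to\widehat F(c)$. Both assertions pass to the limit with $2\eps$ in place of $\eps$.

Let $\|\cdot\|_*$ be the norm on functions on $\X^k$ whose unit ball is the convex hull of $\cT_k$. It is dual to $N$, and
\begin{equation}\label{eq:star}
\begin{aligned}
&\|T\otimes T'\|_*\le\|T\|_*\|T'\|_*,&&\|T\|_*\le\|T\|_2/\sqrt s\quad(k\ge1),\\
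&N(\la f,T\ra)\le N(f)\|T\|_*,&&K(\la f,T\ra)\le K(f)\|T\|_* .
\end{aligned}
\end{equation}
By \eqref{eq:h}, $\cH(c)=O(s)$ implies $\|c_k\|_*=O(1)$ for all $k$. The extreme $L^1$-blocks are $\pm s$ times a point evaluation. Hence a kernel $f$ of order $k$ with $N(f)\le s$ satisfies
\begin{equation}\label{eq:sections}
|f|\le s^{1-k},\qquad\|f(x,\cdot)\|_2\le s^{1/2-i}\quad(x\in\X^i,\ 0\le i<k),
\end{equation}
and it has operator norm at most one for each splitting of its variables into two non-empty groups.

For $0\le l\le j$ we use the standard notation
$$
(f\star_j^lg)(x,y,y'):=\int f(z,x,y)\,g(z,x,y')\,\mu^l(\dd z),\qquad x\in\X^{j-l}.
$$
A block is called \emph{mixed} if it involves variables from at least two of the three groups $x$, $y$, $y'$.

\begin{lemma}\label{lem:star}
Let $f,g$ be kernels of order at most $2q$ with $N(f),N(g)\le s$, and let $T$ be a product of blocks in the variables $(x,y,y')$. Put $\Xi:=|\la f\star_j^lg,T\ra|$, $e_0:=s^2$ and $e_j:=s$ for $j\ge1$.
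\begin{itemize}
\item[a)] We have $\Xi\le Ce_j$.
\item[b)] If $j\ge2$ and $l<j$, then $\Xi\le C\sqrt s$.
\item[c)] If $K(f)\le\delta s$ and $T$ has a mixed block, then $\Xi\le C\delta^\alpha e_j$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:star}, blocks involving only $y$ or only $y'$ can be absorbed into $f$ or $g$. An $L^1$-block in an $x$-variable may be taken to be extreme. It then replaces $f,g$ by sections $sf(x_1,\cdot)$, $sg(x_1,\cdot)$, which satisfy the same hypotheses. It lowers $j$ by one and yields a factor $1/s$. By induction on $j$ we may thus assume that there is no such block.

Call a block a \emph{bridge} if it involves $y$ and $y'$ but not $x$, and regard it as an operator. For $\theta\ge1$ split its singular value decomposition at level $\theta$ as $b'+b''$. Then $b'$ is a block of operator norm at most $\theta$, and $b''$ has trace norm at most $s/\theta$. So $\theta b''$ is a convex combination of products of a block in $y$ and a block in $y'$, which can be absorbed.

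Suppose that all bridges $b_1,\dots,b_n$ have operator norm at most $\theta$, and put $i:=j-l$.

First let $i=0$, so that $\Xi=|\la f,(\mathrm{Id}\otimes b_1\otimes\dots\otimes b_n)g\ra|$. This is at most $s^2$ if $j=n=0$ and at most $\theta^ns$ otherwise. If $j,n\ge1$ and $K(f)\le\delta s$, H\"older's inequality for Schatten norms gives
$$
\Xi\le\theta^{n-1}\|b_1^*f\|_2\|g\|_2\le\theta^{n-1}(\theta^2s)^{1/4}\cdot\delta s^{1/4}\cdot\sqrt s\le\theta^n\delta s .
$$

Now let $i\ge1$. For fixed $x$, the product of the blocks that involve $x$ acts as an operator whose norm is at most its $L^2$-norm $\chi(x)$. There are at most $i$ such blocks, so $\|\chi\|_2\le s^{i/2}$ and
$$
\Xi\le\theta^n\int\chi(x)\|f(x,\cdot)\|_2\|g(x,\cdot)\|_2\,\mu^i(\dd x)\le\theta^ns^{(i+1)/2}\max_x\|f(x,\cdot)\|_2 .
$$
The same holds with $g$ in the last factor. By \eqref{eq:sections} we get $\Xi\le\theta^n\sqrt s$, unless $f$ and $g$ both have order one. In that case $\Xi\le s$ and there is no mixed block.

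Taking $\theta=1$ proves a) and b). For c), part a) bounds each term containing some $b''$ by $Ce_j/\theta$. The remaining term is at most $\theta^{2q}\sqrt\delta\,e_j$, since $1/s\le\delta$. Choose $\theta=\delta^{-1/(8q)}$.
\end{proof}

Let $\cC_k$ be the compact, convex and symmetric set of real kernels $a$ of order $k$ with $N(a)\le s$ and $K(a)\le\delta s$.

\begin{lemma}\label{lem:proj}
Let $\kappa_1,\dots,\kappa_q$ be kernels with $\|\kappa_k\|_*=O(1)$. Put $c_1:=\kappa_1$. For $k\ge2$ let $c_k$ be the $L^2$-nearest point to $\kappa_k$ in $\eps^{-1}\cC_k$, and let $\psi_k:=\la c_k,\kappa_k\ra-\|c_k\|_2^2/2$. Then $\|c_k\|_2^2\le2\psi_k\le\|\kappa_k\|_2^2$. If all $\psi_k$ are $O(s)$, then $|\widehat F(c)-\widehat F(\kappa)|\le C\eps s$.
\end{lemma}

\begin{proof}
The nearest point satisfies $\la\kappa_k-c_k,\eps^{-1}a-c_k\ra\le0$ for all $a\in\cC_k$. Therefore
$$
\eps^{-1}|\la\kappa_k-c_k,a\ra|\le\la\kappa_k-c_k,c_k\ra=\psi_k-\|c_k\|_2^2/2 .
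$$
This gives the first inequality, and the second is Cauchy-Schwarz. By telescoping, each coordinate of $\widehat F(\kappa)-\widehat F(c)$ is a sum of boundedly many terms $\la\kappa_k-c_k,a\ra$. Here $a$ arises by integrating a kernel of $F$ against components of $\kappa$ and $c$, so $a\in C\cC_k$ by \eqref{eq:star}.
\end{proof}

\section{Proofs: Large deviation estimates}\label{sec:proofs}

\subsection{Polynomials and cumulants}

We consider polynomials $p(v)=\sum_{k\ge0}\la p_k,v^{\otimes k}\ra$ in a function $v:\X\to\R$ and put $N(p):=\max_kN(p_k)$. Derivatives are defined by $\partial_xp:=\sum_kk\la p_k(x,\cdot),v^{\otimes(k-1)}\ra$, and $\partial^j_x:=\partial_{x_1}\cdots\partial_{x_j}$. The polynomial with kernels $f_1,\dots,f_q$ is denoted by $\mathsf f$.

Give the points of $\eta$ independent uniform times in $(0,1]$. For an interval $U$ let $\eta_U$ consist of the points with time in $U$, and put $p[U]:=\sum_k|U|^{-k}I_k(p_k)$, the integrals being those of $\eta_U$. Thus $F=\mathsf f[(0,1]]$. The variable $p[U]$ is the unique polynomial in $\eta_U$ whose mean is $p(v)$ whenever $\eta$ has intensity measure $(1+v)\mu$. Applying the Fock space isometry under these intensities gives the product formula in the form
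\begin{equation}\label{eq:product}
p[U]^2=\tilde p[U],\qquad\tilde p:=\sum_{j\ge0}\frac{|U|^{-j}}{j!}\int(\partial^j_xp)^2\prod_{i=1}^j(1+v(x_i))\,\mu^j(\dd x).
\end{equation}
The kernels of $\int\partial_x^jp\,\partial_x^jp'\,v(x_1)\cdots v(x_i)\,\mu^j(\dd x)$ are linear combinations of the symmetrisations of $p_k\star_j^{j-i}p'_{k'}$. So Lemma \ref{lem:star} applies to them.

A sequence of kernels $m_0=1,m_1,m_2,\dots$ defines a linear functional $Lp:=\sum_k\la p_k,m_k\ra$. Its cumulants $\kappa_k$ are determined by $m_k=\sum_{\pi\in\Pi_k}\bigotimes_{B\in\pi}\kappa_{|B|}$, so that
$$
L\mathsf f=\widehat F(\kappa).
$$
The Appell polynomials $p^a$ of $L$ depend linearly on a kernel $a$. They are defined by the formal series $\sum_kp^{g^{\otimes k}}(v)=e^{\la g,v\ra}/L(e^{\la g,\cdot\ra})$. It follows that
$$
\partial_xp^a=p^{a(x,\cdot)},\qquad p^a=a\ \text{ in order zero},\qquad Lp^a=0\ \text{ in positive order}.
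$$
By \eqref{eq:star}, $N(p^a)\le CN(a)$ if $\|m_k\|_*\le C$ up to the order of $a$.

We use the \emph{diagram rule} \cite{GS}. To apply $L$ to a product of factors $k!\,p^a$, with $a$ of order $k$, and factors $v(x)$, one sums over partitions of their variables and assigns a cumulant to each class. Partitions with a class inside a single Appell factor are omitted. This follows by multiplying the generating series and does not require $L$ to be positive.

\subsection{Revealing the points}

Let $\phi$ be a function of $\eta$ with $e^{-s}\le\phi\le e^s$ and $\E\phi=1$, and let $\Q:=\phi\,\PP$. Let $\cF_t$ be generated by the points up to time $t$, and write $\E_t:=\E_\Q[\,\cdot\,|\cF_t]$. Define $M_t(\xi):=\E\phi(\xi+\eta_{(t,1]})$ and, evaluating at $\xi=\eta_{(0,t]}$,
$$
m_k(t):=D^kM_t/M_t,\qquad\lambda_t:=1+m_1(t).
$$
These are $\Q$-martingales, because $D^kM_t=\E[D^k\phi|\cF_t]$. Let $L_t$ and $\kappa_k(t)$ be the associated functional and cumulants.

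The product of multiple integrals over disjoint time intervals is the multiple integral of the tensor product. Hence the duality $\E[\Phi I_k(g)]=\la g,\E D^k\Phi\ra$, applied to the points after time $t$, gives
\begin{equation}\label{eq:slices}
\E_t\big[p[U]\,p'[U']\big]=L_t(pp')\qquad\text{for disjoint intervals }U,U'\subset(t,1].
\end{equation}
Here $p$ and $p'$ may be $\cF_t$-measurable. In particular $\E_tp[U]=L_tp$, and
\begin{equation}\label{eq:slices2}
\E_t\big[p[(t,t+r]]\;L_{t+r}p'\big]=L_t(pp'),\qquad t+r<1 .
\end{equation}
The conditional density $\phi/M_t$ is at most $e^{2s}$. So $|L_tp|\le e^2\|p[(1/2,1]]\|_{L^s(\PP)}$ for deterministic $p$ and $t\le1/2$. Proposition \ref{prop:AK} and \eqref{eq:star} now give
\begin{equation}\label{eq:apriori}
\|m_k(t)\|_*+\|\kappa_k(t)\|_*\le C,\qquad t\le1/2,\quad k\le4q .
\end{equation}

Since $\frac{\dd}{\dd t}M_t(\xi)=-\int D_xM_t(\xi)\,\mu(\dd x)$, the process $M_t\log M_t$ has drift $M_tH(\lambda_t)$ under $\PP$. This yields the entropy formula (compare \cite{BDM,KL})
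\begin{equation}\label{eq:entropy}
\int_t^1\E_tH(\lambda_{t'})\,\dd t'=\E_t\log\phi-\log M_t .
\end{equation}
By the martingale property,
$$
\Delta(t,r):=\E_tH(\lambda_{t+r})-H(\lambda_t)=\E_t\int\lambda_t\,h(\lambda_{t+r}/\lambda_t)\,\dd\mu .
$$
Hence \eqref{eq:h} shows that every square-integrable random function $Y$ on $\X$ satisfies
\begin{equation}\label{eq:young}
\E_t\la Y,\lambda_{t+r}-\lambda_t\ra\le\Delta(t,r)+\frac12\,\E_t\int Y^2\,\frac{2\lambda_t+\lambda_{t+r}}3\,\dd\mu .
\end{equation}
From this we obtain our inequality of Cram\'er-Rao type.

\begin{lemma}\label{lem:CR}
Let $t+r<1$, let $a_k$, $2\le k\le2q$, be $\cF_t$-measurable kernels of order $k$, and let $p:=\sum_kp^{a_k}$, with the Appell polynomials of $L_t$. Then
$$
\sum_k\frac{\la a_k,\kappa_k(t)\ra}{(k-1)!}\le\Delta(t,r)+\frac12\sum_{j\ge1}\frac{r^{1-j}}{(j-1)!}\,\Gamma_j(p,p),
$$
where, with $\kappa_1=\kappa_1(t)$,
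$$
\Gamma_j(p,p'):=L_t\int\partial^j_xp\,\partial^j_xp'\,\Big(1+\frac{2\kappa_1(x_1)+v(x_1)}3\Big)\prod_{i=2}^j(1+v(x_i))\,\mu^j(\dd x).
$$
\end{lemma}

\begin{proof}
Take $Y(x):=(\partial_xp)[(t,t+r]]$ in \eqref{eq:young}. Since $\E_tY=0$, the left-hand side equals $L_t\int\partial_xp\;v(x)\,\mu(\dd x)$ by \eqref{eq:slices2}. In the diagram rule only the partition with one class survives, which gives the stated sum. The right-hand side is evaluated by \eqref{eq:product} and \eqref{eq:slices2}.
\end{proof}

Let $t\le1/2$, and let $p,p'$ have degree at most $2q$ and $N(p),N(p')=O(s)$. Then \eqref{eq:apriori} and parts a) and b) of Lemma \ref{lem:star} give
\begin{equation}\label{eq:Gamma}
\Gamma_1(p,p')=O(s),\qquad\Gamma_j(p,p')=L_t\la\partial^jp,\partial^jp'\ra+O(\sqrt s)\quad(j\ge2).
\end{equation}

\subsection{Regularity of the conditional cumulants}

Let $\tau$ be uniform on $[0,1/4]$ and independent of everything else. We write $\mathbf E$ for the expectation over $\tau$ and $\Q$. Put
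$$
\rho_k(t,R):=\min\{\|\kappa_k(t)-b\|_*:\ \|b\|_2\le R\sqrt s\}.
$$
The following proposition is the core of the proof. It does not involve $F$.

\begin{proposition}\label{prop:reg}
For $0<r\le1/4$ and $R\ge1$,
\begin{align}
\mathbf E\|m_k(\tau+r)-m_k(\tau)\|_*&\le C(r+1/s)^\alpha,&&1\le k\le2q,\label{eq:S}\\
\mathbf E\rho_k(\tau,R)&\le C(1/R+1/s)^\alpha,&&2\le k\le2q.\label{eq:R}
\end{align}
\end{proposition}

\begin{proof}
We prove the two estimates together by induction on $k$.

\emph{Step 1: \eqref{eq:S} for $k=1$.} The function $t\mapsto\E_\Q H(\lambda_t)$ is non-decreasing, and its integral is at most $s$ by \eqref{eq:entropy}. It is therefore at most $2s$ on $[0,1/2]$, and
\begin{equation}\label{eq:Delta}
\mathbf E\Delta(\tau,r)\le8rs .
\end{equation}
Choose a random function $g$ with $N(g)\le s$ and $\la g,\lambda_{\tau+r}-\lambda_\tau\ra=s\|\lambda_{\tau+r}-\lambda_\tau\|_*$. As $|g|\le1$, we have $N(g^2)\le s$. Thus $\int g^2\lambda_t\,\dd\mu\le Cs$ for $t\le1/2$ by \eqref{eq:apriori}. Now \eqref{eq:young} with $Y=\sqrt r\,g$ gives \eqref{eq:S} with the bound $C\sqrt r$.

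\emph{Step 2: \eqref{eq:S} in all orders below $k$ implies \eqref{eq:R} in order $k$.} We may assume $R\le s$. By duality,
$$
s\rho_k(\tau,R)=\max\{\la a,\kappa_k(\tau)\ra-R\sqrt s\,\|a\|_2:\ N(a)\le s\}.
$$
Let $a$ be the maximiser of least $L^2$-norm. The maximum is non-negative, so $\|a\|_2\le C\sqrt s/R$ by \eqref{eq:apriori}. Let $p:=p^a$ be the Appell polynomial for $L_\tau$, and let $n_j$ be the positive part of $s^{-1}L_\tau\|\partial^jp\|_2^2$. We claim that
\begin{equation}\label{eq:nj}
\mathbf En_j\le CR^{-\alpha},\qquad2\le j\le k .
\end{equation}
For $j=k$ this holds because $\partial^kp=a$. Let $2\le j<k$ and $g:=\partial_x^jp$. Expanding $\E_\tau(g[(\tau,\tau+r]]-L_{\tau+r}g)^2\ge0$ by \eqref{eq:product} and \eqref{eq:slices2} gives
$$
L_\tau(g^2)\le\E_\tau(L_{\tau+r}g)^2+\sum_{i\ge1}\frac{r^{-i}}{i!}\,L_\tau\int(\partial^ig)^2(1+v)^{\otimes i}\,\dd\mu^i .
$$
We integrate this over $x$. In the first term on the right we use $L_\tau g=0$, \eqref{eq:star} and \eqref{eq:apriori}. In the sum we use Lemma \ref{lem:star} b). The result is
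$$
n_j\le C\sum_{i<k}\E_\tau\|m_i(\tau+r)-m_i(\tau)\|_*+Cr^{-k}\Big(s^{-1/2}+\sum_{i>j}n_i\Big).
$$
Taking expectations, and for $4r$ a negative power of $R$ with exponent close enough to zero, proves \eqref{eq:nj} by downward induction on $j$.

Now apply Lemma \ref{lem:CR} to the single kernel $\sqrt r\,a$. With \eqref{eq:Gamma}, \eqref{eq:Delta} and \eqref{eq:nj} we obtain
$$
\mathbf E\rho_k(\tau,R)\le s^{-1}\mathbf E\la a,\kappa_k(\tau)\ra\le C\sqrt r\,(1+r^{-k}R^{-\alpha}).
$$
The choice $4r=R^{-\alpha/k}$ gives \eqref{eq:R}.

\emph{Step 3: \eqref{eq:S} in order $k$.} By \eqref{eq:apriori} we may assume $r$ to be so small that $nr\le1/4$ for $n:=\lceil r^{-1/2}\rceil$. Put $t_i:=\tau+ir$, $0\le i\le n$, and $R:=n^{1/4}$. The law of $t_i$ is within total variation distance $4nr$ of that of $\tau$.

The difference $G(t):=m_k(t)-\kappa_k(t)$ is a tensor polynomial in $m_1(t),\dots,m_{k-1}(t)$. Choose an $\cF_{t_n}$-measurable $b$ that attains $\rho_k(t_n,R)$, and put
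$$
Z:=m_k(t_n)-G(t_0)-b=\big(\kappa_k(t_n)-b\big)+\big(G(t_n)-G(t_0)\big).
$$
Step 2 and the induction hypothesis give $\mathbf E\|Z\|_*\le C(r+1/s)^\alpha$. By the martingale property,
$$
m_k(t_i)=G(t_0)+\E_{t_i}b+\E_{t_i}Z .
$$
The increments of $\E_{t_i}b$ are orthogonal, and $\|b\|_2\le R\sqrt s$. By \eqref{eq:star} it follows that
$$
\frac1n\sum_{i=0}^{n-1}\mathbf E\|m_k(t_{i+1})-m_k(t_i)\|_*\le\frac R{\sqrt n}+2\,\mathbf E\|Z\|_* .
$$
Each summand differs from the first by $O(nr)$, and \eqref{eq:S} follows.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
First let $B$ be a closed ball with $S:=-\log\PP(F\in B)\le s$. We shall find $c$ such that
\begin{equation}\label{eq:goal}
\cH(c)\le S+C\eps s,\qquad\dist(\widehat F(c),B)\le C\eps s .
\end{equation}
Take $\phi:=(1-e^{-s})e^S\mathbf 1\{F\in B\}+e^{-s}$, so that $e^{-s}\le\phi\le e^S$.

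We first locate $L_\tau\mathsf f$. Proposition \ref{prop:AK} gives $\dist(0,B)\le Cs$ and hence $\E_\Q\dist(F,B)\le Cse^{-s}$. Let $U:=(1/2,1]$. Under $\Q$ the times are still independent and uniform, so $\E_\Q[\mathsf f[U]\,|\,\eta]=F$. By \eqref{eq:product}, \eqref{eq:apriori} and Lemma \ref{lem:star} a),
$$
\E_\Q|\mathsf f[U]-F|^2=\E_\Q|\mathsf f[U]|^2-\E_\Q|F|^2\le Cs,
$$
because the terms with $j=0$ cancel. Since $L_\tau\mathsf f=\E_\tau\mathsf f[U]$ and $B$ is convex, $\mathbf E\dist(L_\tau\mathsf f,B)\le C\sqrt s$.

Let $R:=\eps^{-C'}$, with $C'$ so large that Proposition \ref{prop:reg} gives $\sum_k\mathbf E\rho_k(\tau,R)\le\eps^4$ for $s\ge R$. Then take $C_0$ so large that $R\delta^\alpha\le\eps^3$, with $\alpha\le1/2$ from Lemma \ref{lem:star} c). Each of the conditions
$$
\max_{2\le k\le2q}\rho_k(\tau,R)\le\eps^3,\qquad M_\tau\ge e^{-\eps s},\qquad\dist(L_\tau\mathsf f,B)\le\eps s
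$$
fails with probability at most $\eps$. For the second one this follows from $\Q(M_t<y)\le y$. The event $\tau\le\eps$ has probability $4\eps$, so we can fix $\tau\le\eps$ and a value of $\eta_{(0,\tau]}$ for which all three conditions hold. Write $\kappa_k:=\kappa_k(\tau)$.

For $a_k\in\cC_k$, $a_l\in\cC_l$, $2\le k,l\le q$ and $1\le j\le\min\{k,l\}$ we claim that
\begin{equation}\label{eq:orth}
\Gamma_j(p^{a_k},p^{a_l})=\mathbf 1\{j=k=l\}\,\la a_k,a_l\ra+O(\eps^3s).
\end{equation}
If $j=k=l$, this is \eqref{eq:Gamma}. Otherwise the diagram rule writes the left-hand side as a bounded linear combination of pairings of star contractions of $a_k$ and $a_l$ with products of cumulants. At least one of the groups $y,y'$ is non-empty, and no class lies inside one of them. So some class meets two of the groups $x,y,y'$. Its cumulant has order between $2$ and $2q$, and is thus the sum of $R$ times a mixed block and a function of $*$-norm at most $\eps^3$. The other cumulants obey \eqref{eq:apriori}. Parts a) and c) of Lemma \ref{lem:star} bound the pairing by $Cs(R\delta^\alpha+\eps^3)$, which proves \eqref{eq:orth}.

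Let $c_k$ and $\psi_k$ be obtained from $\kappa$ as in Lemma \ref{lem:proj}. Apply Lemma \ref{lem:CR} to the kernels $r^{k-1}c_k$, $2\le k\le q$. Only non-negative powers of $r$ occur and $\eps c_k\in\cC_k$, so \eqref{eq:orth} gives
$$
\sum_{k=2}^q\frac{r^{k-1}}{(k-1)!}\,\psi_k\le\Delta(\tau,r)+C\eps s,\qquad0<r<1-\tau .
$$
Integrating over $r$ and using \eqref{eq:entropy}, we arrive at
$$
(1-\tau)H(\lambda_\tau)+\sum_{k=2}^q\frac{(1-\tau)^k}{k!}\,\psi_k\le S-\log M_\tau+C\eps s\le S+C\eps s .
$$
Since $\tau\le\eps$, $\lambda_\tau=1+c_1$ and $L_\tau\mathsf f=\widehat F(\kappa)$, Lemma \ref{lem:proj} yields \eqref{eq:goal}.

Now let $B$ be any Borel set. By Proposition \ref{prop:AK}, $\PP(|F|>Cs)\le e^{-s}$. Cover $B\cap\{|y|\le Cs\}$ by at most $(C/\eps)^d\le e^{\eps s}$ balls of radius $\eps s$ with centres in $B$. Each ball has probability less than $e^{-s}$ or satisfies \eqref{eq:goal}. A union bound completes the proof.
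\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
We construct a point process whose factorial cumulants are close to $c$. By Lemma \ref{lem:proj} we may assume $c_k\in\eps^{-1}\cC_k$ for $k\ge2$. Put
$$
u:=1+c_1,\qquad\X_0:=\{u\ge1-\eps\},\qquad a_k:=c_k\mathbf 1_{\X_0^k}\in\eps^{-1}\cC_k\quad(2\le k\le q),
$$
and $a_k:=0$ for $k>q$. Since $\mu(\X\setminus\X_0)\le2s/\eps^2$, \eqref{eq:sections} gives $\|a_k-c_k\|_2\le C\eps^{-2}$ for $2\le k\le q$.

Let $\theta:=1-2\eps$, and let $\zeta$ be a Poisson process on $\X_0\times(0,1]$ with intensity measure $\theta\mu\otimes\dd t$. Using the integrals of $\zeta_{(0,t)}$, define
$$
Y_t(x):=\sum_{k=2}^q\frac{I_{k-1}(a_k(x,\cdot))}{(k-1)!},\qquad Z_t:=Y_t+\frac{Y_t^2}{4\eps}\ge-\eps .
$$
Both vanish outside $\X_0$. Given $\zeta$, let $\zeta'$ be a Poisson process whose intensity with respect to $\mu\otimes\dd t$ is $u-\theta\mathbf 1_{\X_0}+Z_t\ge0$. Then $\xi:=\zeta+\zeta'$ has predictable intensity $u+Z_t$.

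\emph{Step 1: products of the kernels.} Multiply $n\ge2$ of the kernels $a_k$ and identify variables of different factors in a connected way, never two variables of one factor. Integrate out some of the shared variables, but never the first variable of a factor. We claim that the resulting function has $L^2$-norm at most $\eps^{-n}\sqrt{\delta s}$.

Order the factors so that each shares a variable with an earlier one. Multiply them one at a time, and integrate a variable as soon as its last factor has appeared. If some variable shared with the earlier factors remains after a step, the $L^2$-norm is multiplied by at most $\eps^{-1}s^{-1/2}$, by \eqref{eq:sections}. Otherwise the new factor acts as an operator between two non-empty groups of variables, and the norm is multiplied by at most $\eps^{-1}$. For the first two factors, the former case gives the bound $\eps^{-2}$. The latter gives the product of two Schatten $4$-norms, which is at most $\eps^{-2}\delta^2\sqrt s$. This proves the claim. The bound $\eps^{-2}$ and the product formula also show that
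\begin{equation}\label{eq:fourth}
\int\E Y_t^4\,\dd\mu\le C\eps^{-4}.
\end{equation}

\emph{Step 2: the entropy.} We have $h''\le1/\theta$ on $[\theta,\infty)$ and $\E Y_t=0$. So on $\X_0$,
$$
\E h(u+Z_t)\le h(u)+\frac{|\log u|}{4\eps}\,\E Y_t^2+\frac{\E Z_t^2}{2\theta}.
$$
Moreover, $\int_{\X_0}\log^2u\,\dd\mu\le Cs$ and $\int_0^1\!\int\E Y_t^2\,\dd\mu\,\dd t=\sum_k\theta^{k-1}\|a_k\|_2^2/k!$. Cauchy-Schwarz and \eqref{eq:fourth} now give
\begin{equation}\label{eq:cost}
\int_0^1\E H(u+Z_t)\,\dd t\le\cH(c)+\eps s .
\end{equation}

\emph{Step 3: the cumulants.} Regard $I_k(f)$ as a polynomial in the configuration. Define $m_k$ by $\E[I_k(f)(\xi)]=\la f,m_k\ra$, and let $L$ and $\kappa_k$ be the associated functional and cumulants. Put $\bar Z:=\int_0^1Z_t\,\dd t$. For $g:\X\to(-1,0]$ let $\E^g$ refer to the law under which the intensity of $\zeta$ is multiplied by $1+g$. Conditioning on $\zeta$ shows that
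$$
e^{-\int g\,\dd\mu}\;\E\prod_{x\in\xi}(1+g(x))=e^{\la g,c_1\ra}\,\E^ge^{\la g,\bar Z\ra}.
$$
The left-hand side has the Taylor series $\sum_k\la m_k,g^{\otimes k}\ra/k!$ at zero. Hence, as formal series,
$$
\sum_{k\ge1}\frac{\la\kappa_k,g^{\otimes k}\ra}{k!}=\la g,c_1\ra+\sum_{n\ge1}\frac1{n!}\operatorname{cum}^g_n\big(\la g,\bar Z\ra\big).
$$
Recentre the integrals under $\E^g$ and apply the moment formula \cite[Theorem 3.6]{ST}. A moment of the integrals in $Y$ becomes a sum over partitions of their variables, with at most one variable of each integral in a class. Singletons are integrated against $\theta g\mu$ and larger classes against $\theta(1+g)\mu$. The cumulants consist of the connected terms, and the time integrals contribute only factors in $[0,1]$.

The terms with a single kernel add up to $\sum_k\theta^{k-1}\la a_k,g^{\otimes k}\ra/k!$. After expanding the factors $1+g$, every other term is a product as in Step 1, whose remaining variables are those carrying $g$. Only $n\le k$ contributes to $\kappa_k$. For $C_0$ large we conclude that
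$$
\|\kappa_1-c_1\|_2+\sum_{k=2}^{2q}\|\kappa_k-\theta^{k-1}a_k\|_2\le\eps^{-C}\sqrt{\delta s}\le\eps\sqrt s .
$$
In particular, $\|\kappa_k\|_*\le C$ for $k\le2q$ and $\E F(\xi)=\widehat F(\kappa)=\widehat F(c)+O(\eps s)$.

\emph{Step 4: conclusion.} Let $p$ be a coordinate of $\mathsf f$. By \eqref{eq:product} and Lemma \ref{lem:star} a), the corresponding coordinate of $F(\xi)$ has variance $L(p^2)-(Lp)^2+O(s)$. Every term in the cumulant expansion of $L(p^2)-(Lp)^2$ contains a cumulant that involves both factors, and this cumulant has $L^2$-norm $O(\sqrt s)$. By Lemma \ref{lem:star} c) the variance is $O(\delta^\alpha s^2)$. So the set $E$ of configurations with $|F-\widehat F(c)|\le C\eps s$ contains $\xi$ with probability at least $1-\eps$.

Let $\phi:=1+\mathbf 1_E/\PP(\eta\in E)$ and define $M_t$ from $\phi$ as before. Put $\ell_t:=1+DM_t/M_t$, evaluated at $\xi_{(0,t)}$. The drift of $\log M_t(\xi_{(0,t]})$ is
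$$
\int\big((u+Z_t)\log\ell_t-\ell_t+1\big)\,\dd\mu\le H(u+Z_t).
$$
Since $M_0=2$, \eqref{eq:cost} gives
$$
-(1-\eps)\log\PP(\eta\in E)\le\E\log\phi(\xi)\le\log2+\cH(c)+\eps s .
$$
This proves b).
\end{proof}

\subsection{Wiener chaos and arbitrary kernels}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
As before we may take $\X$ finite. Let $F_t$ be the Poisson functional with intensity measure $t\mu$ and kernels $t^{-k/2}f_k$. By the central limit theorem and the convergence of Charlier to Hermite polynomials, $F_t\to F$ in distribution as $t\to\infty$. In $N_s(F_t)$ and $K_s(F_t)$, the terms without $L^1$-blocks do not depend on $t$, and each $L^1$-block contributes a factor $t^{-1/2}$. So \eqref{eq:hyp} holds for large $t$.

Substituting $t^{-k/2}c_k$ for $c_k$ turns $\widehat{F_t}$ into $\widehat F$, and the cost into
$$
tH(1+t^{-1/2}c_1)+\sum_{k\ge2}\frac{\|c_k\|_2^2}{2\,k!}.
$$
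These functions have uniformly bounded sublevel sets for $t\ge1$ and converge locally uniformly to the Gaussian cost. Theorem \ref{thm:main} and the portmanteau theorem give both assertions with $2\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:windows}]
Let $T$ have weight $m-2$, and consider one of the operators defined by $\la f_k,T\ra$. Its operator norm is at most $A_ms^{(m-2)/2}$, and its Hilbert-Schmidt norm is at most $A_{m-1}s^{(m-2)/2}$. So $s^{3/4}$ times its Schatten $4$-norm is at most the geometric mean of $A_ms^{m/2}$ and $A_{m-1}s^{(m-1)/2}$. Both numbers are at most $N_s(F)$, and if they are positive their ratio is $\sqrt{s/s_m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $\ell:=1$ in a) and $\ell:=\log(e+s/\mu_0)$ in b). We first show that
\begin{equation}\label{eq:NV}
N_s(F)\le C\ell^qV(s).
\end{equation}
It suffices to test against products of symmetric blocks $b_1,\dots,b_n$, where those in one variable are non-negative. Regard $b_i/\ell$ as a tuple $c$ with one non-zero component. Its cost is at most $s$, since $h(1+v)\le\min\{v^2/2,\,v\log(1+v)\}$ for $v\ge0$. By convexity of $\cH$, the polynomial $z\mapsto\widehat F(\sum_iz_ib_i/(n\ell))$ is bounded by $V(s)$ on $[0,1]^n$. Its coefficients are therefore $O(V(s))$. The coefficient of $z_1\cdots z_n$ is a positive integer multiple of $(n\ell)^{-n}\la f_k,\bigotimes_ib_i\ra$, and \eqref{eq:NV} follows.

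For $0<\eps'\le1/2$, multiplying a tuple $c$ of cost at most $2s$ by $1-\eps'$ multiplies the cost by at most $1-\eps'$. It changes the value by $O(\eps'N_s(F))$. Apply Theorem \ref{thm:main} or \ref{thm:wiener} with $2s$, $A=N_{2s}(F)$ and $\eps'=\eps/(C\ell^q)$, which Proposition \ref{prop:windows} permits. Together with \eqref{eq:NV} this gives \eqref{eq:quantile}.

For the moments we may take $\eps$ small. Put $\mathcal M:=\sup_tV(t)e^{-t/s}$, which is the denominator in a). After enlarging $C$, \eqref{eq:quantile} holds at all levels $t\in[\eps s,s/\eps]$. Let $y(t):=\inf\{y\ge0:\PP(|F|>y)\le e^{-t}\}$. For $t\ge s$, Lata{\l}a's upper bound and \eqref{eq:NV} give
$$
y(t)+V(t)\le CN_t(F)\le C(t/s)^q\mathcal M .
$$
Hence restricting the supremum in $\mathcal M$ to $[\eps s,s/\eps]$ loses at most a factor $e^{\eps}$, and $\|F\|_{L^s}\ge(1-2\eps)\mathcal M$. Splitting the integral below at $\eps s$ and $s/\eps$ gives
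$$
\|F\|_{L^s}^s=\int_0^\infty y(t)^se^{-t}\,\dd t\le(1+s/\eps)\,e^{2\eps s}\mathcal M^s .
$$
Taking roots and adjusting $\eps$ completes the proof.
\end{proof}

\section{Proofs: Applications}\label{sec:proofappl}

\begin{proof}[Proof of Corollary \ref{cor:short}]
We omit the index $n$. Constants may now depend on the sequences. Let $T$ be a product of $j$ functions of one variable with $L^1$-norm one and of $l$ functions with $L^2$-norm one. By \eqref{eq:short} and the Schur test,
\begin{equation}\label{eq:schur}
|\la f_k,T\ra|\le C_1\qquad\text{unless }(j,l)=(0,1),
\end{equation}
while in the exceptional case the bound is $\sigma$. So for fixed $\Lambda\ge1$,
$$
N_{\Lambda s}(F)=O(\sigma\sqrt s+s^q)=O(b\log^qs),\qquad K_{\Lambda s}(F)=O(s^{3/4}\sqrt\sigma+s^{q-1})=O(bs^{-1/3}).
$$
Theorem \ref{thm:main} therefore applies at level $\Lambda s$, with $A$ a multiple of $b\log^qs$ and $\eps=s^{-1/(4C_0)}$. Then $\eps A=o(b)$, and it remains to solve the variational problem.

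Let $\cH(c)\le\Lambda s$ and fix $0<\vartheta<1/2$. Put $v':=c_1\mathbf 1\{|c_1|\le\vartheta\}$ and $v'':=c_1\mathbf 1\{c_1>s^{1-\vartheta}\}$. By \eqref{eq:h}, $\|c_1-v'\|_1=O(s)$ and $\|c_1-v''\|_2=O(s^{1-\vartheta/2})$. Hence \eqref{eq:schur} gives
$$
\widehat F(c)=\la f_1,v'\ra+\sum_{k=2}^q\la f_k,c_k\ra+\la f_q,(v'')^{\otimes q}\ra+O(s^{q-\vartheta/2}),
$$
and the error is $o(b)$. Write the linear terms as $z\sigma\sqrt s$ and $\|v''\|_1=ms/\log s$. By Cauchy-Schwarz and the definition of $h$,
$$
\cH(c)\ge(1-2\vartheta)(z^2/2+m)s
$$
for large $n$. Moreover, $\widehat F(c)/b$ is within $o(1)$ of $\beta z+\gamma m^qW$. Letting $\vartheta\to0$ and $\Lambda\to\infty$ in part a) of Theorem \ref{thm:main} gives the upper bound for closed sets.

Conversely, fix $z\in\R$, with $z=0$ if $\beta=0$, and $m\ge0$. Let $w$ be zero or an interior point of $W$, with a corresponding bounded sequence $u=u_n$. Put
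$$
c_1:=\frac{z\sqrt s}\sigma f_1+\frac{ms}{\log s}\,u,\qquad c_k:=\frac{z\sqrt s}\sigma\,k!\,f_k\quad(k\ge2).
$$
The first summand of $c_1$ tends to zero uniformly, so $\cH(c)\le(z^2/2+m+o(1))s$. By \eqref{eq:schur}, $\widehat F(c)/b\to\beta z+\gamma m^qw$. Part b) of Theorem \ref{thm:main} now gives the lower bound for open sets. Finally, the sublevel sets of $\mathcal J$ are continuous images of compact sets, so $\mathcal J$ is good.
\end{proof}

\end{document}
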